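\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\s}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ad}{\operatorname{Ad}}
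\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\hG}{\widehat{G}}

\title[The inverse problem for $\s$-Galois groups]{The inverse problem in the difference Galois theory of linear differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The difference Galois group of a linear differential equation with a discrete parameter is a difference algebraic group. We show that over $k(x)$, with $k$ a difference closed field of characteristic zero, the groups that occur are exactly the $\s$-reduced ones. We also determine the $\s$-reduced groups that occur over $\C(x)$ when $\s$ is a Mahler operator or, more generally, any rational map of degree at least two. Both results rest on the solvability of embedding problems whose kernel is generated by homoclinic points.
\end{abstract}

\maketitle

\section*{Introduction}

A linear differential equation often depends on a parameter that can be moved in discrete steps. For instance, the solutions of Bessel's equation for the parameters $\alpha,\alpha+1,\alpha+2$ are tied together by contiguity relations. To study such relations, Di Vizio, Hardouin and Wibmer \cite{DHW14} attach a \emph{$\s$-Galois group} to an equation $\de(y)=Ay$ over a differential field with an endomorphism $\s$. It is a difference algebraic group, that is, a matrix group cut out by polynomial equations in the entries and their transforms under $\s$. It governs the algebraic relations among $Y,\s(Y),\s^2(Y),\ldots$, where $Y$ is a fundamental solution matrix. The \emph{inverse problem} asks which difference algebraic groups arise in this way.

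The basic case is the field $k(x)$ with $\de=\frac{d}{dx}$, where $\s$ acts on the field $k$ of parameters and fixes $x$. The classical inverse problem is posed over an algebraically closed field. In the same spirit we take $k$ to be \emph{$\s$-closed}, i.e., existentially closed as a difference field. There is one evident restriction: the group must be \emph{$\s$-reduced}, meaning that $\s$ is injective on its coordinate ring. Our first main result (Theorem~\ref{theo: closed}) says that there is no other.

\begin{theoremA}
Let $k$ be a $\s$-closed field of characteristic zero and extend $\s$ to $k(x)$ by $\s(x)=x$. A difference algebraic group over $k$ is a $\s$-Galois group over $k(x)$ if and only if it is $\s$-reduced.
\end{theoremA}

A second source of endomorphisms is substitution, $x\mapsto f(x)$, on $\C(x)$. Here the answer depends on the dynamics of $f$. A $\s$-reduced difference algebraic group $G$ can be viewed as a group of sequences on which $\s$ acts by shifting. We write $G^h$ for the closed subgroup generated by the \emph{homoclinic points}, the two-sided sequences of finite support. Our second main result (Theorem~\ref{theo: rational} and Corollaries~\ref{cor: Mahler} and~\ref{cor: Lattes}) is the following.

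\begin{theoremB}
Let $\s$ be the $\C$-linear endomorphism of $\C(x)$ given by a rational map $f$ of degree at least two. A $\s$-reduced difference algebraic group $G$ is a $\s$-Galois group over $\C(x)$ if and only if $G/G^h$ contains a dense equivariant image of the fundamental group of an $f$-invariant orbifold. In particular:
\begin{enumerate}
\item For the Mahler operator $f=x^p$, the condition is that $G/G^h\simeq\Ga^\epsilon\times\Gm^r\times\mu_n$ with $\epsilon\in\{0,1\}$ and $\gcd(n,p)=1$, where $\s$ acts as the $p$-th power map.
\item If $f$ is not a generalized Latt\`es map, the condition is that $G=G^h$.
\end{enumerate}
\end{theoremB}

Over the inversive closure of $\C(x)$, such as $\bigcup_m\C(x^{1/p^m})$ in the Mahler case, this list is complete. Over $\C(x)$ itself there are also groups that are not $\s$-reduced, and we do not classify those (Remark~\ref{rem: inversive}). Both theorems are deduced from a result on embedding problems (Theorem~\ref{theo: lifting}).

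\begin{theoremC}
Let $k$ be algebraically closed of characteristic zero and let $\s$ be an endomorphism of $k(x)$ with $\s(k)=k$. Assume that the induced self-map of $\PP(k)$ has infinitely many grand orbits without periodic points. If $G$ is $\s$-reduced, then every $\s$-Picard-Vessiot extension of $k(x)$ with group $G/G^h$ is contained in one with group $G$.
\end{theoremC}

The classical inverse problem over $k(x)$ was solved by C.~and M.~Tretkoff \cite{TT79} for $k=\C$ and by Hartmann \cite{Har05} in general: every linear algebraic group occurs. The corresponding embedding problems were solved in \cite{BHHW18} for $k=\C$ and by Feng and Wibmer \cite{FW} in general. For a \emph{differential} parameter and a universal field of constants, Mitschi and Singer \cite{MS12} and Dreyfus \cite{Dre14} showed that a group occurs if and only if it has a Kolchin dense finitely generated subgroup. This excludes even $\Ga$ and $\Gm$ \cite{Sin13}. Theorem~A is the counterpart of that result for a discrete parameter, and it shows that no such obstruction exists here.

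For a discrete parameter much less was known, and Bachmayr and Wibmer \cite{BW22} describe the problem as wide open. In \cite[Prop.~4.6]{DHW17} the perfectly $\s$-reduced subgroups of $\Ga$ are realized over $k(x)$ for $k$ linearly $\s$-closed. The main theorem of \cite{BW22}, proved by patching, realizes every linear algebraic group, viewed as a difference algebraic group, over $\C(x)$ with $\s(x)=x+1$. Some necessary conditions, including $\s$-reducedness, are also given there. The groups realized in \cite{BW22} satisfy $G=G^h$, so that theorem is a special case of Theorem~C. We know of no earlier complete solution over $k(x)$ for a discrete parameter.

The proofs have three main ingredients.
\begin{itemize}
\item The subgroup $G^h$ is an iterated extension of full shifts. We find these by applying Goursat's lemma to two consecutive coordinates and shrinking the alphabet. For finite alphabets this procedure is due to Kitchens \cite{Kit87}; see also \cite{Wil15,WibE}. For algebraic groups it was used by Wibmer \cite[Prop.~8.11]{WibA} to extract a normal full shift up to a kernel of $\s$-dimension zero. We need an exact version.
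\item A full shift can be added to a $\s$-Galois group by creating singularities at points with infinite orbit. We twist the equation by an element of a Lie algebra, as in Kovacic's work \cite{Kov69}, and control the result by the first order variation of the monodromy.
\item If $G^h=1$, then, after an inner twist, the identity component has a finite supplement that is stable under $\s$. This is an equivariant form of a lemma of Borel and Serre \cite[Lemme~5.11]{BS64}. It reduces Theorem~A to finite groups, where Pop's theorem \cite{Pop96} applies.
\end{itemize}

The article is arranged as follows. Section~1 describes $\s$-Galois groups as quotients of the absolute differential Galois group. Section~2 treats homoclinic points and Section~3 treats twists. Theorems C, A and B are proved in Sections 4, 5 and 6 respectively.

\section{Notation and preliminaries}

In this section we translate the inverse problem into a question about groups with an endomorphism. \textbf{Throughout, $k$ is an algebraically closed field of characteristic zero with an automorphism $\s$.} We write $\nn=\{0,1,2,\ldots\}$.

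\subsection{Difference algebraic groups}

Algebraic groups are affine, and a \emph{proalgebraic group} is an affine group scheme over $k$. We identify these with their groups of $k$-points. Homomorphisms have closed image, and quotient maps are surjective on points \cite[Ch.~III, \S3]{DG70}. The dimension of a proalgebraic group $G$ is the supremum of the dimensions of its algebraic quotients. If it is finite, then $G$ has the same Lie algebra as any algebraic quotient of that dimension, and every closed subgroup of full dimension contains the identity component $G^o$.

A \emph{$\s$-group} is a proalgebraic group $G$ with an extension of $\s$ to a ring endomorphism of $k[G]$ that respects the Hopf structure. This datum is recorded by the \emph{shift}
$$\tau\colon G\to G,\qquad \tau(g)=\s^{-1}\circ g\circ\s,$$
where $g$ is regarded as a map $k[G]\to k$. A group endomorphism $\tau$ arises in this way if and only if $\s\circ h\circ\tau$ is regular for every regular function $h$. Thus $\tau$ is a homomorphism from $G$ to its base change ${}^\s G$, followed by the bijection $\s^{-1}\colon{}^\s G\to G$. This bijection preserves closed subgroups, dimension and connectedness, and we suppress it. Morphisms of $\s$-groups are \emph{equivariant} homomorphisms, i.e., those commuting with $\tau$. The group $G$ is $\s$-reduced if and only if $\tau$ is surjective.

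A $\s$-group $G$ is \emph{$\s$-algebraic} (or a difference algebraic group) if $k[G]$ is finitely $\s$-generated. Equivalently, there is a surjection $\pi\colon G\to\G$ onto an algebraic group such that
$$G\to\G^\nn,\qquad g\mapsto(g_n)_{n\in\nn}=(\pi\tau^n(g))_{n\in\nn}$$
is injective. We call $\pi$ a \emph{presentation} with \emph{alphabet} $\G$. The product $\G^\nn$ carries the structure of $\G\times{}^\s\G\times\cdots$, and $\tau$ is the left shift. Let $\G[1]$ be the group of all pairs $(g_0,g_1)$ with $g\in G$. The presentation is \emph{Markov} if
$$G=\{(g_n)\in\G^\nn\mid (g_n,g_{n+1})\in\G[1]\text{ for all }n\}.$$

We use two finiteness results. First, $G$ is defined in $\G^\nn$ by a condition on windows of some fixed length, and descending chains of closed $\tau$-stable subgroups are finite \cite[Theorem~4.1, Cor.~4.2 and 4.3]{WibF}. Taking the group of windows as a new alphabet, we see that Markov presentations exist. Second, the quotient of $G$ by a normal closed $\tau$-stable subgroup is $\s$-algebraic \cite[Theorem~3.3]{WibA}.

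For a $\s$-reduced $\s$-algebraic group $G$ let $\hG=\varprojlim(G,\tau)$. This is a $\s$-group with bijective shift, and it maps onto $G$. In a Markov presentation, $\hG$ consists of all $(g_n)\in\G^\Z$ with $(g_n,g_{n+1})\in\G[1]$ for every $n\in\Z$.

\subsection{$\s$-Galois groups}

Let $K=k(x)$ and $\de=\frac d{dx}$. Extend $\s$ to $K$ by $\s(x)=f$, where $f\in K\smallsetminus k$. Then $\de\s=f'\s\de$. A \emph{$\s$-Picard-Vessiot extension} for $\de(y)=Ay$ is a field $L=K(Y,\s(Y),\s^2(Y),\ldots)$ with extensions of $\de$ and $\s$ obeying this rule, such that $Y$ is a fundamental solution matrix and $L^\de=k$. It is a union of ordinary Picard-Vessiot extensions. Its \emph{$\s$-Galois group} is the proalgebraic group $\Gal(L/K)$ of differential automorphisms, with the shift determined by $\s\circ\tau(g)=g\circ\s$.

This agrees with the definition in \cite{DHW14}, by Prop.~2.15 there. That paper asks $\de$ and $\s$ to commute up to a constant factor. This holds in Theorem~A, and it holds for the Mahler operator after replacing $\de$ by $x\de$. For other $f$ we take the above as the definition. Rescaling $\de$ has no effect on any of these notions.

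Let $\Omega$ be the compositum of all Picard-Vessiot extensions of $K$, and let $\Gamma=\Gal(\Omega/K)$. Representations of $\Gamma$ correspond to differential modules over $K$. In particular, for every $\rho\colon\Gamma\to\GL_n$ there is a fundamental matrix $Y\in\GL_n(\Omega)$ of an equation over $K$ with $\gamma(Y)=Y\rho(\gamma)$ for all $\gamma\in\Gamma$.

As $K/\s(K)$ is finite, $\Omega$ is also the compositum of all Picard-Vessiot extensions of $\s(K)$. Hence $\s$ extends to an automorphism of $\Omega$ with $\de\s=f'\s\de$. We call such an extension a \emph{lift}. A lift makes $\Gamma$ a $\s$-group via $\tau(\gamma)=\s^{-1}\gamma\s$, and $\tau(\Gamma)=\Gal(\Omega/\s^{-1}(K))$. The other lifts are the maps $\s\gamma_0$ with $\gamma_0\in\Gamma$. They have the shifts $\gamma\mapsto\gamma_0^{-1}\tau(\gamma)\gamma_0$.

\begin{lemma}\label{lemma: criterion}
For a $\s$-algebraic group $G$ the following are equivalent:
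\begin{enumerate}
\item $G$ is a $\s$-Galois group over $K$.
\item For some lift there is an equivariant surjection $\Gamma\to G$.
\item For some lift there is a surjection $\rho\colon\Gamma\to G$ such that $\rho\tau$ and $\tau\rho$ are conjugate by an element of $G$.
\end{enumerate}
In particular, quotients of $\s$-Galois groups are $\s$-Galois groups.
\end{lemma}
\begin{proof}
Let $(L,\s_L)$ be a $\s$-Picard-Vessiot extension, embedded into $\Omega$, and let $\s$ be any lift. Then $\s^{-1}\s_L\colon L\to\Omega$ is a differential $K$-embedding, so it extends to some $\gamma_0\in\Gamma$. The lift $\s\gamma_0$ extends $\s_L$, and restriction to $L$ gives (ii).

Given $\rho$ as in (ii), take a presentation $\pi\colon G\to\G\leq\GL_n$ and a matrix $Y$ for $\pi\rho$. Then $\gamma(\s^m(Y))=\s^m(Y)\,\s^m(\pi\tau^m\rho(\gamma))$. So $K(Y,\s(Y),\ldots)$ is the fixed field of $\ker(\rho)$, and its $\s$-Galois group is $G$.

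Clearly (ii) implies (iii). In (iii) the conjugating element has a preimage in $\Gamma$, and changing the lift by this preimage makes $\rho$ equivariant.
\end{proof}

\subsection{Ramification}

A differential module over $K$ is \emph{unramified} at $a\in\PP(k)$ if it becomes trivial over the completion of $K$ at $a$. These modules form a Tannakian subcategory. So there is a normal closed subgroup $I_a$ of $\Gamma$ such that a module is unramified at $a$ if and only if $I_a$ acts trivially on its solutions. A homomorphism $\rho$ on $\Gamma$ is \emph{unramified at $a$} if $\rho(I_a)=1$. For $T\subseteq\PP(k)$ let $I_T$ be the closed subgroup generated by the $I_a$ with $a\in T$.

The endomorphism $\s$ induces the map $\phi\colon\PP(k)\to\PP(k)$, $\phi(b)=\s^{-1}(f(b))$. It sends the completion at $\phi(b)$ into the completion at $b$. We call $a$ a \emph{critical value} if $f$ is ramified at a point of $\phi^{-1}(a)$.

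\begin{lemma}\label{lemma: inertia}
We have $\tau(I_b)\subseteq I_{\phi(b)}$ for all $b$. If $a$ is not a critical value, then $\tau(I_{\phi^{-1}(a)})=I_a$.
\end{lemma}
\begin{proof}
Let $M\subseteq\Omega$ be a differential submodule of finite dimension that is unramified at $\phi(b)$. Then $K\s(M)$ is unramified at $b$. So $I_b$ fixes $\s(M)$ and $\tau(I_b)$ fixes $M$. This proves the first claim.

Put $N=I_{\phi^{-1}(a)}$. The field $\Omega^N$ is generated by differential modules $M\subseteq\Omega$ that are unramified at all points of $\phi^{-1}(a)$. For such an $M$, the module $\s^{-1}(M)$ over $\s^{-1}(K)$ is unramified at all places above $a$. These places are unramified over $K$. So $\s^{-1}(M)$, viewed as a module over $K$, is unramified at $a$. Thus $I_a$ fixes $\s^{-1}(\Omega^N)=\Omega^{\tau(N)}$, which gives $I_a\subseteq\tau(N)$.
\end{proof}

\section{Homoclinic points}

In this section $G$ is a $\s$-reduced $\s$-algebraic group. We decompose $G^h$ into full shifts and then study the case $G^h=1$.

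\begin{defi}
A point $g\in\hG$ is \emph{homoclinic} if $g_n=1$ for all but finitely many $n\in\Z$. The closure of the image in $G$ of the group of homoclinic points is denoted by $G^h$.
\end{defi}

Every algebraic quotient of $G$ factors through finitely many coordinates. So the definition does not depend on the presentation, and morphisms preserve homoclinic points. The subgroup $G^h$ is normal and $\tau$-stable. It is trivial if and only if $1$ is the only homoclinic point.

\begin{ex}\label{ex: solenoid}
For $G=\G^\nn$ we have $G^h=G$. Now let $G\leq\Gm$ be defined by $\s(g)^2=g^3$, i.e., by $g_{n+1}^2=g_n^3$. A non-trivial homoclinic point would begin with $-1$, and all later coordinates would have even order. So $G^h=1$, although $G$ is not of finite type as a group scheme.
\end{ex}

\subsection{Decomposition into full shifts}

Fix a Markov presentation of $G$ and put
$$\G^-=\{u\mid(u,1)\in\G[1]\},\qquad\G^+=\{v\mid(1,v)\in\G[1]\},\qquad\M=\G^-\cap\G^+.$$
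Both projections $\G[1]\to\G$ are surjective because $\tau$ is. So these three groups are normal closed subgroups of $\G$. By Goursat's lemma, $\G[1]$ induces an isomorphism $\G/\G^-\simeq\G/\G^+$ (up to base change by $\s$).

\begin{lemma}\label{lemma: step}
Let $G'$ be the image of $G$ in $(\G')^\nn$, where $\G'=\G/\G^+$.
\begin{enumerate}
\item The kernel of $G\to G'$ is $\M^\nn$, and it is contained in $G^h$.
\item The presentation of $G'$ with alphabet $\G'$ is Markov, and $G^h$ maps onto $(G')^h$.
\item $(\G')^+\simeq\G^+/\M$ as abstract groups.
\end{enumerate}
\end{lemma}
\begin{proof}
As $\M\times\M\subseteq\G[1]$, we have $\M^\Z\subseteq\hG$ and hence $\M^\nn\subseteq G^h$. Suppose all coordinates of $g\in G$ lie in $\G^+$. Then $(g_n,g_{n+1})$ and $(1,g_{n+1})$ lie in $\G[1]$, so $g_n\in\G^-$. This proves (i).

Let $(g'_n)$ be a one-sided or two-sided sequence with consecutive pairs in $\G'[1]$. Lift each $(g_n',g'_{n+1})$ to some $(u_n,v_n)\in\G[1]$, choosing $(1,1)$ whenever possible. Since $u_{n+1}\in v_n\G^+$, we have $(u_n,u_{n+1})\in\G[1]$. So $(u_n)$ is a point of $G$ or $\hG$ lifting $(g'_n)$, and it has finite support if $(g'_n)$ does. This proves (ii).

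Finally, $(\G')^+$ is the image of $\G^+$ under $\G\to\G/\G^-\simeq\G/\G^+$, which gives (iii).
\end{proof}

\begin{theo}\label{theo: series}
There is a finite chain of quotient maps $G=G_0\to G_1\to\cdots\to G_s=G/G^h$ with the following property. Each $G_i$ with $i<s$ has a presentation in which the kernel of $G_i\to G_{i+1}$ is $\N_i^\nn$, for a normal closed subgroup $\N_i$ of the alphabet that is finite or connected. Moreover, $(G/G^h)^h=1$.
\end{theo}
\begin{proof}
Iterating Lemma~\ref{lemma: step}, we obtain groups $G^{(j)}$ with alphabets $\G_j$ and subgroups $\G_j^+$ and $\M_j$. Since $\G_{j+1}=\G_j/\G_j^+$, the dimension of $\G_j$ is eventually constant. From then on $\G_j^+$ is finite and $|\G^+_{j+1}|=|\G_j^+|/|\M_j|$. Hence there is a $j_0$ with $\M_j=1$ for all $j\geq j_0$, and then $G^{(j)}\to G^{(j+1)}$ is an isomorphism.

The first non-trivial coordinate of a homoclinic point of $G^{(j)}$ lies in $\G_j^+$. So every step shortens the support of such a point, and after finitely many steps the point is trivial. Therefore $G^{(j_0)}$ has no non-trivial homoclinic point. By (i) and (ii) of Lemma~\ref{lemma: step}, the kernel of $G\to G^{(j_0)}$ is $G^h$. It remains to split each step into two, dividing first by $(\M_j^o)^\nn$ and then by $(\M_j/\M_j^o)^\nn$.
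\end{proof}

\subsection{Groups without homoclinic points}

\begin{lemma}\label{lemma: no homoclinic}
Assume that $G^h=1$ and let $\pi\colon G\to\G$ be a Markov presentation.
\begin{enumerate}
\item If $g\in G$ and $g_0=g_m=1$, then $g_1=\cdots=g_{m-1}=1$.
\item The group $\ker(\pi)$ is profinite, and $\dim(\hG)=\dim(G)=\dim(\G)$.
\item The groups $G/G^o$ and $\hG/\hG^o$ are finite.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), the sequence $(\ldots,1,g_1,\ldots,g_{m-1},1,\ldots)$ is a homoclinic point and hence trivial.

In the proof of Theorem~\ref{theo: series} all $\M_j$ are now trivial, and $\G_j^+$ is finite for large $j$. By Lemma~\ref{lemma: step}~(iii), $\G^+$ is finite. So is $\G^-$, which has the same dimension. Thus each coordinate of a point of $\hG$ determines its neighbours up to finitely many choices. This proves (ii).

Let $P_m=\pi\tau^m(\ker\pi)$, a finite normal subgroup of $\G\leq\GL_n$. By (i), $P_m$ is isomorphic to the image of $\ker(\pi)$ in the first $m+1$ coordinates. So every finite continuous quotient of $\ker(\pi)$ is a quotient of some $P_m$. The group $P_m\cap\G^o$ is central in $\G^o$. Being a finite abelian subgroup of $\GL_n$, it is generated by $n$ elements.

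Now $G/G^o$ is $\s$-algebraic with a finite alphabet, so it has a finite exponent $e$. A quotient of $P_m$ of exponent dividing $e$ has order at most $[\G:\G^o]\,e^n$. So the image of $\ker(\pi)$ in $G/G^o$ is finite. It has finite index, so $G/G^o$ is finite. The shift is then bijective on $G/G^o$, whence $\hG/\hG^o\simeq G/G^o$.
\end{proof}

An \emph{inner twist} of $\tau$ is the composition of $\tau$ with an inner automorphism. An inner twist conjugates each coordinate map $\pi\tau^n$ separately. So the twisted group is again $\s$-algebraic and $\s$-reduced, and it has the same homoclinic points.

\begin{prop}\label{prop: supplement}
Assume that $G^h=1$. After an inner twist, $\hG$ has a finite subgroup $F$ with $\tau(F)=F$ and $F\hG^o=\hG$.
\end{prop}
\begin{proof}
Call a closed subgroup $H$ of $\hG$ \emph{admissible} if $H\hG^o=\hG$ and $\tau(H)$ is conjugate to $H$. Choose an admissible $H$ of minimal dimension and twist so that $\tau(H)=H$. The image $H_+$ of $H$ in $G$ is $\s$-algebraic and $\s$-reduced, with $\widehat{H_+}=H$ and $H_+^h=1$. So $n=[H:H^o]$ is finite by Lemma~\ref{lemma: no homoclinic}. It suffices to show that the Lie algebra $\mathfrak h$ of $H$ is zero.

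Suppose that $\mathfrak h$ is not nilpotent. Let $\mathfrak c$ be a Cartan subalgebra and let $H'$ be its stabilizer in $H$. The Lie algebra of $H'$ is $\mathfrak c\neq\mathfrak h$. All Cartan subalgebras are conjugate under $H^o$, and $\tau$ induces a semilinear automorphism of $\mathfrak h$. Hence $H'H^o=H$, and $\tau(H')$ is conjugate to $H'$. This contradicts the choice of $H$.

Suppose that $\mathfrak h$ is nilpotent and non-zero. Let $D$ be the closure of $[H^o,H^o]$, and put $E=H/D$ and $A=H^o/D$. The group $A$, written additively, is divisible and has positive dimension. Its $n^2$-torsion subgroup $A[n^2]$ has dimension zero. Consider crossed homomorphisms $c\colon E\to A$ of abstract groups that restrict to multiplication by $n$ on $A$. One is obtained by applying corestriction to the identity in $H^1(A,A)$. Any two differ by a cocycle of $E/A$, so $nc$ is unique up to a coboundary.

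The subgroup $E'=\{g\in E\mid nc(g)=0\}$ satisfies $E'\cap A=A[n^2]$. It also satisfies $E'A=E$, because $nc(ag)=n^2a+nc(g)$ for $a\in A$. So $E'$ is closed of dimension zero. For $b\in A$ we have
$$nc(b^{-1}gb)=nc(g)+g\cdot(n^2b)-n^2b.$$
As $A$ is divisible, adding a coboundary to $nc$ only conjugates $E'$. Applying this to $\tau c\tau^{-1}$, we find that $\tau(E')$ is conjugate to $E'$. Thus the preimage of $E'$ in $H$ is admissible of dimension $\dim(D)<\dim(H)$, again a contradiction.
\end{proof}

\section{Twisting differential equations}

The endomorphism $\s$ plays no role in this section. We modify a homomorphism $\Gamma\to G$ inside a normal subgroup, keeping control of the new singularities and of the coefficients.

Let $G$ be a countable inverse limit of algebraic groups and let $\rho\colon\Gamma\to G$ be a homomorphism. Let $N$ be a connected normal closed subgroup of finite dimension $r$, with Lie algebra $\mathfrak n$. Put
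$$V=\{b\in\mathfrak n\otimes_k\Omega\mid\gamma(b)=\Ad(\rho(\gamma))^{-1}(b)\text{ for all }\gamma\in\Gamma\}.$$
If $W$ is a fundamental matrix for the representation $\Ad\circ\rho$ on $\mathfrak n$, then $V=W^{-1}K^r$. So $V$ has dimension $r$ over $K$ and spans $\mathfrak n\otimes\Omega$.

\begin{lemma}\label{lemma: twist}
For $b\in V$ there is a $U\in N(\Omega)$ with $\de(U)U^{-1}=b$, unique up to right multiplication by $N(k)$. The formula
$$\rho_b(\gamma)=U^{-1}\rho(\gamma)\gamma(U)$$
defines a homomorphism $\rho_b\colon\Gamma\to G$ congruent to $\rho$ modulo $N$. If $G\leq\GL_n$ and $\rho$ belongs to the fundamental matrix $Y$ of $\de(y)=Ay$, then $B=YbY^{-1}$ has entries in $K$, and $\rho_b$ belongs to the fundamental matrix $YU$ of $\de(y)=(A+B)y$.
\end{lemma}
\begin{proof}
Assume first that $G\leq\GL_n$. The matrix $B$ is fixed by $\Gamma$, so it has entries in $K$. There is a solution $U\in N(\Omega')$ of $\de(U)=bU$ in a Picard-Vessiot extension $\Omega'$ of $\Omega$; see \cite[Prop.~1.31]{vdPS03} and its proof. Then $YU$ is a fundamental matrix for $A+B$. As $\Omega'$ has no new constants, $YU$ has entries in $\Omega$, and so does $U$. We have $\gamma(YU)=YU\rho_b(\gamma)$. Hence $\rho_b(\gamma)$ is constant, and it lies in $N(\Omega)\rho(\gamma)N(\Omega)$. All claims follow.

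In general, the sets of solutions $U$ in the algebraic quotients of $G$ form a countable inverse system with surjective transition maps, and we pass to the limit.
\end{proof}

\begin{lemma}\label{lemma: perturb}
Let $A,B_1,\ldots,B_r\in K^{n\times n}$. Let $T=\{a_1,\ldots,a_r\}$ consist of $r$ points of $k$ at which these matrices have no pole and at which $B_1,\ldots,B_r$ take linearly independent values. Let $k_1\subseteq k$ be a subfield of infinite degree over $\Q$. Then there are $\lambda_{ij}\in k_1$ such that the image of $I_T$ in the Galois group of
$$\de(y)=\Big(A+\sum_{i,j}\frac{\lambda_{ij}B_i}{x-a_j}\Big)y$$
has dimension at least $r$.
\end{lemma}
\begin{proof}
Suppose that an equation and $T$ are defined over an algebraically closed subfield $k_0$. Its Galois group over $k(x)$ is the base change of its Galois group over $k_0(x)$. The image of $I_T$ is stable under $\operatorname{Aut}(k/k_0)$, and being unramified is insensitive to the base change. So this image is a base change as well. We choose $k_0$ countable with $[k_0\cap k_1:\Q]=\infty$ and embed it into $\C$. We may thus assume that $k=\C$.

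Fix a base point $x_0$ and paths from $x_0$ to the $a_j$ that avoid all poles and the other points of $T$. Let $Y_0$ solve $\de(y)=Ay$ with $Y_0(x_0)=1$, and let $P_j$ be its value at the end of the $j$-th path. Each space $P_j^{-1}\langle B_1(a_j),\ldots,B_r(a_j)\rangle P_j$ has dimension $r$. So we can choose $\mu_{ij}$ such that the matrices
$$w_j=P_j^{-1}R_jP_j,\qquad\text{where }R_j=\sum_i\mu_{ij}B_i(a_j),$$
are linearly independent. This condition is Zariski open, so we can take $\mu_{ij}\in\Q$. Put $B=\sum_{i,j}\mu_{ij}B_i/(x-a_j)$.

Let $M_j(\varepsilon)$ be the monodromy of $\de(y)=(A+\varepsilon B)y$ along the loop around $a_j$ determined by the $j$-th path. It lies in the image of $I_{a_j}$. Variation of constants gives
$$M_j(\varepsilon)=1+\varepsilon\oint Y_0^{-1}BY_0\,dx+O(\varepsilon^2)=1+2\pi i\,\varepsilon w_j+O(\varepsilon^2).$$
So for small $\varepsilon\neq0$ the matrices $X_j=\log M_j(\varepsilon)$ are linearly independent. The eigenvalues of $X_j$ are $2\pi i\,\varepsilon\alpha$, where $\alpha$ runs through the eigenvalues of the residue $R_j$.

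Let $E$ be the $\Q$-span of the eigenvalues of all $R_j$. Choose $\varepsilon_0\in k_1^\times$ with $\varepsilon_0^{-1}\notin E$, and let $\varepsilon=\varepsilon_0/m$ for a large integer $m$. Then $\varepsilon E\cap\Q=0$. So every multiplicative relation among the eigenvalues of $M_j(\varepsilon)$ comes from a linear relation among those of $X_j$. By the Jordan decomposition, the Zariski closure of $\langle M_j(\varepsilon)\rangle$ therefore contains $\exp(\C X_j)$. Thus the Lie algebra of the image of $I_T$ contains $X_1,\ldots,X_r$, and we can take $\lambda_{ij}=\varepsilon\mu_{ij}$.
\end{proof}

\begin{cor}\label{cor: twist}
Let $b_1,\ldots,b_r$ be a basis of $V$, let $\pi\colon G\to\GL_n$ be injective on $\mathfrak n$, and let $k_1$ be as above. There is a finite set $S\ni\infty$ with the following property. For every set $T=\{a_1,\ldots,a_r\}$ of $r$ points outside $S$ there are $\lambda_{ij}\in k_1$ such that, for $b=\sum\lambda_{ij}b_i/(x-a_j)$, the homomorphism $\pi\rho_b$ is unramified outside $S\cup T$ and $\dim\pi\rho_b(I_T)\geq r$.
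\end{cor}
\begin{proof}
Apply Lemma~\ref{lemma: twist} to $\pi\rho$. The matrices $B_i=Y\pi(b_i)Y^{-1}$ are linearly independent over $K$. Let $S$ consist of $\infty$, the poles of $A$ and of the $B_i$, and the points where the values of the $B_i$ are linearly dependent. Now use Lemma~\ref{lemma: perturb}.
\end{proof}

\begin{prop}\label{prop: prescribed}
Let $\G$ be an algebraic group, $\N$ a normal closed subgroup that is finite or connected, and $\bar\rho_0\colon\Gamma\to\G/\N$ a surjection. There are a finite set $S\subseteq\PP(k)$ and an integer $r$ with the following property. For every set $T$ of $r$ points outside $S$, there is a lift $\rho_0\colon\Gamma\to\G$ of $\bar\rho_0$ that is unramified outside $S\cup T$ and satisfies $\rho_0(I_T)=\N$.
\end{prop}
\begin{proof}
By \cite[Theorem~A]{FW}, every surjection from $\Gamma$ onto $\G/\N$ lifts to a surjection $\rho\colon\Gamma\to\G$. We always include $\infty$ and the finitely many points where $\rho$ ramifies in $S$.

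If $\N$ is connected, let $r=\dim(\N)$ and take $\rho_0=\rho_b$ from Corollary~\ref{cor: twist}. As $\rho(I_T)=1$, we have $\rho_0(I_T)\subseteq\N$. Equality follows by comparing dimensions.

If $\N=\{n_1,\ldots,n_r\}$ is finite, let $\theta\colon\Gamma\to\operatorname{Aut}(\N)$ be conjugation via $\rho$. It is unramified outside $S$. By the Riemann existence theorem \cite[Exp.~XIII, Cor.~2.12]{SGA1}, the \'etale fundamental group of $\PP\smallsetminus(S\cup T)$ is free on inertia generators $\gamma_a$, where $a\in(S\cup T)\smallsetminus\{\infty\}$. Map it to $\N\rtimes\operatorname{Aut}(\N)$ by
$$\gamma_a\mapsto(1,\theta(\gamma_a))\ \text{ for }a\in S\smallsetminus\{\infty\},\qquad\gamma_{a_j}\mapsto(n_j,1)\ \text{ for }T=\{a_1,\ldots,a_r\}.$$
The resulting homomorphism on $\Gamma$ has the form $(c,\theta)$ for a cocycle $c\colon\Gamma\to\N$. Then $\rho_0(\gamma)=c(\gamma)\rho(\gamma)$ is a homomorphism with the required properties.
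\end{proof}

\section{Embedding problems}

We can now prove Theorem~C. Two points lie in the same \emph{grand orbit} of $\phi$ if their forward orbits meet.

\begin{theo}\label{theo: lifting}
Assume that $\phi$ has infinitely many grand orbits without periodic points. Fix a lift of $\s$, and let $G$ be a $\s$-reduced $\s$-algebraic group. Then every equivariant surjection $\Gamma\to G/G^h$ lifts to an equivariant surjection $\Gamma\to G$. In particular, $G$ is a $\s$-Galois group over $K$ if and only if $G/G^h$ is.
\end{theo}
\begin{proof}
By Theorem~\ref{theo: series} it suffices to treat the following situation. We have a presentation $G\leq\G^\nn$, a finite or connected normal closed subgroup $\N$ of $\G$ with $\N^\nn\subseteq G$, and an equivariant surjection $\bar\rho\colon\Gamma\to G/\N^\nn$ that is to be lifted. Note that $G/\N^\nn$ is a subgroup of $(\G/\N)^\nn$ whose full preimage in $\G^\nn$ is $G$.

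Let $\bar\rho_0\colon\Gamma\to\G/\N$ be the zeroth coordinate of $\bar\rho$, and take $S$ and $r$ from Proposition~\ref{prop: prescribed}. Choose a set $T$ of $r$ points from distinct grand orbits, each of which contains no periodic point, no point of $S$ and no critical value. Let $\rho_0$ be the resulting lift of $\bar\rho_0$, and define
$$\rho\colon\Gamma\to\G^\nn,\qquad\rho(\gamma)=(\rho_0\tau^m(\gamma))_{m\in\nn}.$$
This is an equivariant homomorphism that reduces to $\bar\rho$. So its image is a closed subgroup of $G$ that maps onto $G/\N^\nn$. It remains to show that the image contains $\N^\nn$.

Let $n\in\nn$ and $u\in\N=\rho_0(I_T)$. By Lemma~\ref{lemma: inertia} we have $\tau^n(I_{\phi^{-n}(T)})=I_T$. So there is a $\gamma\in I_{\phi^{-n}(T)}$ with $\rho_0\tau^n(\gamma)=u$. For $m\neq n$ the element $\tau^m(\gamma)$ lies in $I_{T'}$, where $T'=\phi^m(\phi^{-n}(T))$. By the choice of $T$, the set $T'$ is disjoint from $S\cup T$. Hence $\rho_0\tau^m(\gamma)=1$. Thus $\rho(\gamma)$ has the entry $u$ in position $n$ and is trivial elsewhere. Such elements generate a dense subgroup of $\N^\nn$.

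The last assertion follows from Lemma~\ref{lemma: criterion}.
\end{proof}

The hypothesis on $\phi$ holds whenever $k=\C$, $\s$ is the identity on $\C$, and $f$ has infinite order. Indeed, in this case grand orbits are countable and there are only countably many periodic points.

\section{Difference closed constants}

In this section $k$ is $\s$-closed and $\s(x)=x$. So $\s$ commutes with $\de$, and $\tau$ is an automorphism of $\Gamma$. We use the following standard properties of $k$; see \cite[Section~1]{CH99}.
\begin{itemize}
\item The field $k$ is algebraically closed and $\s$ is bijective on $k$.
\item The fixed field $C=k^\s$ is pseudo-algebraically closed. In particular, $[C:\Q]=\infty$.
\item The fixed field $C_m$ of $\s^m$ is cyclic of degree $m$ over $C$, with group generated by $\s$.
\item For $M\in\GL_n(k)$, the equation $\s(Z)=MZ$ has a solution in $\GL_n(k)$. So a bijective $\s^{\pm1}$-semilinear operator on a $k$-space of finite dimension has a basis of fixed vectors.
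\end{itemize}
We begin with finite groups.

\begin{lemma}\label{lemma: finite}
Let $F$ be a finite group with an automorphism $\alpha$. For a suitable lift of $\s$ there is a surjection $\rho\colon\Gamma\to F$ with $\rho\tau=\alpha\rho$.
\end{lemma}
\begin{proof}
Let $m$ be the order of $\alpha$. Form $F\rtimes\langle s\rangle$, where $s$ has order $m$ and $s^{-1}gs=\alpha(g)$. Over a large field $C$, such as a pseudo-algebraically closed one, every finite split embedding problem has a proper regular solution over $C(x)$ \cite[Main Theorem~A]{Pop96}. Thus there is a Galois extension $E/C(x)$ with group $F\rtimes\langle s\rangle$ such that $E^F=C_m(x)$, the field $E$ is regular over $C_m$, and $s$ restricts to $\s$ on $C_m$.

Then $K'=E\otimes_{C_m(x)}K$ is a Galois field extension of $K$ with group $F$. The automorphism $s\otimes\s$ extends $\s$, commutes with $\de$ and induces the shift $\alpha$ on $F$. So $K'$ is a $\s$-Picard-Vessiot extension, and Lemma~\ref{lemma: criterion} applies.
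\end{proof}

\begin{prop}\label{prop: closed}
Every $\s$-reduced $\s$-algebraic group $G$ with $G^h=1$ is a $\s$-Galois group over $K$.
\end{prop}
\begin{proof}
By Lemma~\ref{lemma: criterion} it suffices to find a surjection $\Gamma\to\hG$ that is equivariant up to conjugation. This is not affected by inner twists, so we may take $F\leq\hG$ as in Proposition~\ref{prop: supplement}. By Lemma~\ref{lemma: finite} there are a lift of $\s$ and an equivariant homomorphism $\rho\colon\Gamma\to\hG$ with image $F$. We twist $\rho$ inside $N=\hG^o$, which has finite dimension $r$ by Lemma~\ref{lemma: no homoclinic}. Let $\mathfrak n$ and $V$ be as in Section~3.

The formula $\tau(U)=\s^{-1}\circ U\circ\s$ extends the shift to $\hG(\Omega)$. It also defines a bijective $\s^{-1}$-semilinear operator $\tau$ on $\mathfrak n\otimes\Omega$. These maps commute with logarithmic differentiation, and they satisfy
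\begin{equation}\label{eq: commute}
\tau(\gamma(U))=\tau(\gamma)(\tau(U))\qquad\text{for }\gamma\in\Gamma.
\end{equation}
The same formula holds on $\mathfrak n\otimes\Omega$. As $\rho$ is equivariant and $\tau$ is bijective on $\Gamma$, it follows that $\tau(V)=V$.

We claim that $V$ has a $K$-basis fixed by $\tau$. The fixed field $K'$ of $\ker(\rho)$ is finite over $K$, and $\s(K')=K'$. We have $V\subseteq\mathfrak n\otimes K'$. Let $R_m\subseteq K'$ be the space of functions whose poles lie above $\infty$ and have order at most $m$. Then $\s(R_m)=R_m$. So $V\cap(\mathfrak n\otimes R_m)$ is a $\tau$-stable $k$-space of finite dimension, and it has a basis of fixed vectors. For large $m$ this space spans $V$ over $K$. The claim follows.

Let $b_1,\ldots,b_r$ be such a basis. We apply Corollary~\ref{cor: twist} with $T\subseteq\Q$ and $k_1=C$. This yields an element
$$b=\sum_{i,j}\frac{\lambda_{ij}b_i}{x-a_j}\in V\qquad\text{with }\tau(b)=b$$
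such that the image of $\rho_b$ has dimension $r$. So this image contains $\hG^o$. Since $\rho_b$ is congruent to $\rho$ modulo $\hG^o$ and $F\hG^o=\hG$, the map $\rho_b$ is surjective.

Let $U$ be as in Lemma~\ref{lemma: twist}. Both $U$ and $\tau(U)$ have logarithmic derivative $b$, so $\tau(U)=Uc$ for some $c\in N(k)$. Using \eqref{eq: commute} we obtain
$$\tau(\rho_b(\gamma))=(Uc)^{-1}\,\rho(\tau(\gamma))\,\tau(\gamma)(Uc)=c^{-1}\rho_b(\tau(\gamma))\,c.$$
Thus $\rho_b$ is equivariant up to conjugation.
\end{proof}

\begin{theo}\label{theo: closed}
A $\s$-algebraic group $G$ over $k$ is a $\s$-Galois group over $k(x)$ if and only if it is $\s$-reduced.
\end{theo}
\begin{proof}
The shift is surjective on $\Gamma$, hence on every equivariant quotient. So the condition is necessary.

Conversely, let $G$ be $\s$-reduced. By Theorem~\ref{theo: series} and Proposition~\ref{prop: closed}, $G/G^h$ is a $\s$-Galois group. Choose $t\in k$ with $\s(t)=t+1$. Here $\phi=\s^{-1}$, and the points $t,2t,3t,\ldots$ lie in distinct infinite orbits. So Theorem~\ref{theo: lifting} applies.
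\end{proof}

\begin{rem}
The theorem holds for every automorphism of $k(x)$ that extends $\s$, for example for $\s(x)=x+1$ or $\s(x)=qx$. Indeed, let $\s(x)$ be the M\"obius transform of $x$ by $M\in\GL_2(k)$, and choose $Z\in\GL_2(k)$ with $\s(Z)M=Z$. Then the M\"obius transform of $x$ by $Z$ generates $k(x)$ and is fixed by $\s$.
\end{rem}

\section{Rational maps}

In this final section $k=\C$, the automorphism $\s$ is the identity on $\C$, and $\phi=f$ has degree $d\geq2$. We write $e(a)$ for the local degree of $f$ at $a$. By Theorem~\ref{theo: lifting}, it remains to determine the $\s$-Galois groups with $G^h=1$.

An \emph{orbifold} is a function $\nu\colon\PP(\C)\to\{1,2,\ldots,\infty\}$ that equals $1$ outside a finite set $S$. Its fundamental group $\pi_1(\nu)$ is the quotient of $\pi_1(\PP(\C)\smallsetminus S)$ by the relations $\gamma_a^{\nu(a)}=1$ for $\nu(a)<\infty$, where $\gamma_a$ is a loop around $a$. We call $\nu$ \emph{invariant} if $\nu(f(a))$ divides $e(a)\nu(a)$ for all $a$. Here everything divides $\infty$, and $\infty$ divides only itself. In this case $f$ induces an endomorphism $f_*$ of $\pi_1(\nu)$. It is well defined up to conjugation, and it sends $\gamma_a$ to a conjugate of $\gamma_{f(a)}^{e(a)}$.

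\begin{defi}
A $\s$-algebraic group $G$ is of \emph{orbifold type} if there are an invariant orbifold $\nu$ and a homomorphism $\eta\colon\pi_1(\nu)\to G$ with dense image such that $\tau\eta$ is conjugate to $\eta f_*$.
\end{defi}

By the Riemann-Hilbert correspondence \cite[Chapters~5 and 6]{vdPS03}, the proalgebraic completion of $\pi_1(\nu)$ is a quotient of $\Gamma$. It belongs to the regular singular modules whose local monodromy at each $a$ has order dividing $\nu(a)$. Since $\tau$ corresponds to pull-back along $f$, it induces a conjugate of $f_*$ on this quotient when $\nu$ is invariant. So groups of orbifold type are $\s$-Galois groups by Lemma~\ref{lemma: criterion}. The following proposition provides the converse.

\begin{prop}\label{prop: orbifold}
Let $G$ be a $\s$-reduced $\s$-Galois group over $\C(x)$ with $G^h=1$. Then $G$ is of orbifold type.
\end{prop}
\begin{proof}
Let $\rho\colon\Gamma\to G$ be an equivariant surjection and $\pi\colon G\to\G$ a Markov presentation. Let $M$ be the differential module of $\pi\rho$, for a faithful representation of $\G$. Then $\pi\tau^n\rho$ belongs to the pull-back $M_n$ of $M$ along $f^n$.

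A point is \emph{exceptional} if its backward orbit is finite. There are at most two such points, and each is a totally ramified fixed point of $f^2$ \cite[Lemma~4.9]{Mil06a}. The image of a non-exceptional point is non-exceptional. Let $S$ be a finite set containing the exceptional points and the points where $M$ ramifies.

We first show that $M$ is regular singular, with finite local monodromy at all non-exceptional points. If $a$ is not exceptional, then $a=f^n(b)$ for some $n$ and some $b\notin S$. The group $\rho(I_b)$ lies in $\ker(\pi)$, which is profinite by Lemma~\ref{lemma: no homoclinic}. So $M_n$ becomes trivial over a finite extension of the completion at $b$. Hence the same holds for $M$ at $a$.

Now let $a$ be exceptional, and suppose that $M$ has a formal solution at $a$ with an exponential part of degree $s>0$. Then $M_{2n}$ has one of degree $sd^{2n}$. Exponential parts of distinct degrees are linearly independent over $\Z$. So the exponential torus of $M_0\oplus M_2\oplus\cdots\oplus M_{2n}$ at $a$ has dimension at least $n+1$; see \cite[Section~3.2]{vdPS03}. This is impossible for large $n$, since $\dim(G)$ is finite.

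Thus all $M_n$ are regular singular, and $\rho(\gamma_a)$ is defined up to conjugation for every $a$. Moreover,
\begin{equation}\label{eq: local}
\tau(\rho(\gamma_a))\quad\text{is conjugate to}\quad\rho(\gamma_{f(a)})^{e(a)}.
\end{equation}

Next we show that $h=\rho(\gamma_b)$ is trivial for $b\notin S$. We have $h_0=1$. By \eqref{eq: local}, each $h_n$ is conjugate to a power of the local monodromy of $M$ at a non-exceptional point. So the $h_n$ lie in finitely many conjugacy classes of $\G$. Suppose that $h\neq1$. After shifting $h$ we may assume that $h_0=1$ and $h_1\neq1$. Choose $1\leq i<j$ such that $h_i$ and $h_j$ are conjugate. Let $h'$ be obtained from $h$ by placing $j-i$ trivial coordinates in front. Then $h'\in G$, as the presentation is Markov, and $h'_0=h'_1=1$ and $h'_j=h_i$. Since $\pi\tau^j$ is surjective, we can conjugate $h'$ in $G$ so that $h_j'=h_j$. Now $g=h^{-1}h'$ satisfies $g_0=g_j=1$ and $g_1\neq1$. This contradicts Lemma~\ref{lemma: no homoclinic}~(i).

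Let $\nu(a)$ be the order of $\rho(\gamma_a)$. We have shown that $\nu$ is an orbifold and that $\rho$ factors through the completion of $\pi_1(\nu)$. By \eqref{eq: local}, $\nu$ is invariant. The restriction of $\rho$ to $\pi_1(\nu)$ is the required homomorphism $\eta$.
\end{proof}

Combining this with Theorems~\ref{theo: series} and~\ref{theo: lifting}, we arrive at the general criterion.

\begin{theo}\label{theo: rational}
A $\s$-reduced $\s$-algebraic group $G$ over $\C$ is a $\s$-Galois group over $\C(x)$ if and only if $G/G^h$ is of orbifold type.\qed
\end{theo}

\begin{cor}\label{cor: Mahler}
Let $f=x^p$ with $p\geq2$. A $\s$-reduced $\s$-algebraic group $G$ is a $\s$-Galois group over $\C(x)$ if and only if
$$G/G^h\simeq\Ga^\epsilon\times\Gm^r\times\mu_n\qquad\text{with }\tau(g)=g^p,$$
where $\epsilon\in\{0,1\}$, $r\in\nn$ and $\gcd(n,p)=1$.
\end{cor}
\begin{proof}
Let $\nu$ be invariant. If $\nu(a)>1$ for some $a\in\C^\times$, then $\nu>1$ on the infinite backward orbit of $a$, which is impossible. So $\nu$ is supported on $\{0,\infty\}$, the group $\pi_1(\nu)$ is cyclic, and $f_*$ is the $p$-th power map. The choice $\nu(0)=\nu(\infty)=\infty$ is invariant and gives $\Z$.

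Hence a group is of orbifold type if and only if it has a dense cyclic subgroup and $\tau$ is the $p$-th power map. In that case every presentation is injective, so the group is algebraic. The algebraic groups over $\C$ with a dense cyclic subgroup are the groups $\Ga^\epsilon\times\Gm^r\times\mu_n$ with $\epsilon\leq1$. The $p$-th power map on such a group is surjective if and only if $\gcd(n,p)=1$.
\end{proof}

The three factors correspond to the functions $\log x$, $x^{\alpha_1},\ldots,x^{\alpha_r}$ and $x^{1/n}$. The group of Example~\ref{ex: solenoid} does not occur for a Mahler operator, whereas it does occur in the setting of Theorem~\ref{theo: closed}.

Following Pakovich \cite{Pak20}, we call $f$ a \emph{generalized Latt\`es map} if
$$\nu(f(a))=\nu(a)\gcd(e(a),\nu(f(a)))\qquad\text{for all }a$$
holds for some orbifold $\nu\not\equiv1$ that has finite values and admits a universal covering. This class contains the Latt\`es maps, the maps $x^{\pm d}$ and the Chebyshev polynomials $\pm T_d$.

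\begin{cor}\label{cor: Lattes}
Let $G$ be a $\s$-reduced $\s$-algebraic group.
\begin{enumerate}
\item Assume that $f$ is not conjugate to $x^{\pm d}$, to $\pm T_d$ or to a Latt\`es map. If $G$ is a $\s$-Galois group over $\C(x)$, then $G/G^h$ is finite.
\item Assume that $f$ is not a generalized Latt\`es map. Then $G$ is a $\s$-Galois group over $\C(x)$ if and only if $G=G^h$.
\end{enumerate}
\end{cor}
\begin{proof}
Let $\nu$ be invariant and put $\chi=2-\sum_a(1-1/\nu(a))$. Let $T$ be a finite set containing the critical values, the support of $\nu$ and the image of this support. Since $1/\nu(a)\leq e(a)/\nu(f(a))$, the Riemann-Hurwitz formula gives
$$\chi=2-|f^{-1}(T)|+\sum_{a\in f^{-1}(T)}\frac1{\nu(a)}\leq d\Big(2-|T|+\sum_{c\in T}\frac1{\nu(c)}\Big)=d\chi.$$
So $\chi\geq0$. If $\chi=0$, then equality holds and $f$ is a self-covering of a Euclidean orbifold. Then $f$ is one of the maps excluded in (i); see \cite[Section~4]{Mil06b}. If $\chi>0$, then $\pi_1(\nu)$ is finite. This proves (i).

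For (ii), the trivial group is of orbifold type, so $G=G^h$ is sufficient. Conversely, if $G$ is a $\s$-Galois group, then $G/G^h$ is finite by (i), and $\tau$ is an automorphism of it. The orbifold $\nu$ from the proof of Proposition~\ref{prop: orbifold} is then the ramification of a Galois covering with group $G/G^h$. Comparing orders in \eqref{eq: local} gives $\nu(a)=\nu(f(a))/\gcd(e(a),\nu(f(a)))$. So $\nu\equiv1$ by the assumption on $f$, and $G/G^h$ is trivial.
\end{proof}

\begin{rem}\label{rem: inversive}
Since $\s$ is not surjective on $K=\C(x)$, groups that are not $\s$-reduced can occur. For $f=x^p$, the function $x^{1/p}$ yields $\mu_p$ with $\tau(g)=1$ for all $g$. Such groups disappear over the inversive closure $K^*=\bigcup_m\s^{-m}(K)$.

Indeed, a $\s$-Picard-Vessiot extension of $K^*$ comes from one of some field $\s^{-m}(K)\simeq K$, say with group $G$. Its groups over the larger fields $\s^{-m-n}(K)\simeq K$ are the $\tau^n(G)$. This descending chain becomes constant, and its final value is $\s$-reduced and is the group over $K^*$. Hence the $\s$-Galois groups over $K^*$ are exactly the $\s$-reduced $\s$-Galois groups over $K$, and Theorem~\ref{theo: rational} solves the inverse problem over $K^*$ completely.
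\end{rem}

\end{document}
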